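\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Boundedness in a cross-diffusive SIS model]{A short proof of boundedness for a cross-diffusive SIS epidemic model with power-like incidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem for the epidemic model
$$
\begin{cases}
S_t=d_S \Delta S+\chi\nabla\cdot( S \nabla I)-\beta S^q I^p +\gamma I,& x\in\Omega,\ t>0,\\
I_t=d_I\Delta I+\beta S^q I^p -(\gamma+\mu) I,& x\in\Omega,\ t>0,
\end{cases}
$$
where $\Omega\subset\mathbb R^n$ is bounded and smooth. Li and Xiang obtained global bounded solutions in three parameter regimes, by three separate arguments. We derive all three results from one elementary estimate for a linear drift-diffusion equation. The proof uses no energy functional and gives larger ranges. In particular, for $n\ge2$ and any $\chi$, it suffices that $q<\frac2n$ and $p+q<1+\frac2n$. We also give a short proof of their convergence theorem for $\mu>0$.
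\end{abstract}

\maketitle

\section{Introduction}

In the epidemic model of Kermack and McKendrick \cite{KM}, new infections occur at the rate $\beta SI$, where $S$ and $I$ are the susceptible and infected densities. The power law $\beta S^qI^p$ is a common generalization \cite{LLI}. Combining it with random motion, and with a drift of susceptibles away from the infection, Li and Xiang \cite{LX} arrived at the problem
\begin{equation}\label{SIS}
\begin{cases}
S_t=d_S \Delta S+\chi\nabla\cdot( S \nabla I)-\beta S^q I^p +\gamma I,& x\in\Omega,\ t>0,\\
I_t=d_I\Delta I+\beta S^q I^p -(\gamma+\mu) I,& x\in\Omega,\ t>0,\\
\partial_\nu S=\partial_\nu I=0,& x\in\partial\Omega,\ t>0,\\
S(x,0)=S_0(x),\quad I(x,0)=I_0(x),& x\in\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\mathbb R^n$ $(n\ge1)$ is a bounded smooth domain, the constants $d_S,d_I,\beta,\gamma,p,q$ are positive, $\mu\ge0$ and $\chi\in\mathbb R$. The data are those of \cite{LX}: for some $r_0\in(\max\{2,n\},\infty)$,
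\begin{equation}\label{data}
\begin{cases}
0\le S_0\in C(\overline\Omega),\qquad 0\le I_0\in W^{1,r_0}(\Omega),\qquad I_0\not\equiv0,\\
\inf_\Omega S_0>0\ \text{ if } q<1,\qquad \inf_\Omega I_0>0\ \text{ if } p<1.
\end{cases}
\end{equation}
We call a solution \emph{global and bounded} if it exists for all $t>0$ and
\begin{equation}\label{bdd}
\sup_{t>0}\big(\|S(t)\|_{L^\infty}+\|I(t)\|_{W^{1,r_0}}\big)<\infty .
\end{equation}

For $\chi=0$, Peng and Wu \cite{PW} proved boundedness for all $p,q>0$ by duality. Taxis with frequency-dependent incidence was treated in \cite{LPX}, and later work on taxis with an unbounded force of infection includes \cite{LSTZ,TW}. The work closest to ours is \cite{LX}. Its main result \cite[Theorems 3.3, 3.4 and 3.9]{LX} says that the solution of \eqref{SIS} is global and bounded in each of the following cases:
\begin{itemize}
\item[(A)] $np+(n-2)^+q<n+\min\{n,2\}$, and $|\chi|$ is small, depending on the data;
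\item[(B)] $q<\frac1{n+1}$ and $p+(n+1)q<1+\min\{1,\frac2n\}$;
\item[(C)] $n=1$, $10q+4p<15$, $p+q<3$; or $n=2$, $3q+p<3$, $p+q<2$.
\end{itemize}
There, (A) and (B) are proved by semigroup arguments, each with several subcases. Case (C) takes two successive coupled energy estimates, for $\int_\Omega(S+1)\ln(S+1)$ with $\int_\Omega|\nabla I|^2$ and for $\int_\Omega S^2$ with $\int_\Omega|\nabla I|^4$, and then a semigroup bootstrap.

Our aim is to show that \textbf{one linear estimate, applied once to each equation, settles all three cases}. This estimate, Lemma \ref{key}, comes from Duhamel's formula on a short time interval whose length is fitted to the drift and the source. It yields global bounded solutions if
\begin{equation}\label{small}
np+(n-2)^+q<n+2
\end{equation}
and $|\chi|$ is small (Theorem \ref{thm-small}), and for every $\chi\in\mathbb R$ if
\begin{equation}\label{large}
q<\frac2n,\qquad p+q<1+\frac2n,\qquad p+2q<4
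\end{equation}
(Theorem \ref{thm-large}). The last inequality in \eqref{large} is redundant when $n\ge2$. Clearly (A) implies \eqref{small}. Each of (B) and (C) implies \eqref{large}; the only point that is not immediate is that (C) with $n=1$ gives
$$
p+2q=\tfrac13(p+q)+\tfrac16(10q+4p)<\tfrac72 .
$$

The tools are classical. The exponent $1+\frac2n$ in the passage from $L^1$ to $L^\infty$ goes back to Alikakos \cite{Al}. Absorbing a supremum norm in Duhamel's formula with the help of the mass is a standard device in chemotaxis, see \cite[Lemma 3.2]{BBTW}, and Lemma \ref{key} is a quantitative variant of it. The threshold $q<\frac2n$ is the one found by Liu and Tao \cite{LT} for Keller--Segel systems with nonlinear signal production. A continuity argument for small $\chi$ was used in \cite{BPTW,LX}. Two things shorten the proof here: the exponents in Lemma \ref{key} are exactly those given by parabolic scaling, and for large $\chi$ we estimate the incidence through the mass of $S$.

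Section 2 recalls the heat semigroup estimates and the local theory. Section 3 proves boundedness. It ends with a supplement, not needed for (A)--(C), showing that for small $\chi$ even \eqref{small} can be dropped. Section 4 reproves the convergence theorem of \cite{LX} for $\mu>0$. We do not revisit the stability results of \cite{LX} for the reaction-diffusion case $\chi=\mu=0$.

We write $\|\cdot\|_a$ for the norm of $L^a(\Omega)$, with $1/0=\infty$, and $\overline\varphi$ for the mean of $\varphi$ over $\Omega$. Constants $C$ may change between occurrences but never depend on $t$ or $T$.

\section{Preliminaries and local solvability}

The Neumann heat semigroup $e^{td\Delta}$ preserves order and constants. We also need the following smoothing estimates \cite[Lemma 1.3]{Win}.

\begin{lemma}\label{heat}
Let $d>0$, $1\le a\le b\le\infty$ and $2\le r<\infty$, and let $\lambda$ be the first positive Neumann eigenvalue of $-d\Delta$. For all $t>0$,
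\begin{align}
\|e^{td\Delta}\varphi-\overline\varphi\|_b&\le C\big(1+t^{-\frac n2(\frac1a-\frac1b)}\big)e^{-\lambda t}\|\varphi\|_a,\label{h1}\\
\|\nabla e^{td\Delta}\varphi\|_b&\le C\big(1+t^{-\frac12-\frac n2(\frac1a-\frac1b)}\big)e^{-\lambda t}\|\varphi\|_a,\label{h2}\\
\|\nabla e^{td\Delta}\varphi\|_r&\le Ce^{-\lambda t}\|\nabla\varphi\|_r.\label{h3}
\end{align}
\end{lemma}

By duality, \eqref{h2} gives, for $\Phi\in C^1(\overline\Omega;\mathbb R^n)$ with $\Phi\cdot\nu=0$ on $\partial\Omega$,
\begin{equation}\label{h4}
\|e^{td\Delta}\nabla\cdot\Phi\|_\infty\le C\big(1+t^{-\frac12-\frac n{2a}}\big)e^{-\lambda t}\|\Phi\|_a .
\end{equation}

\begin{lemma}\label{local}
Under \eqref{data}, problem \eqref{SIS} has a unique maximal classical solution
$$
(S,I)\in C\big([0,T_m);C(\overline\Omega)\times W^{1,r_0}(\Omega)\big)\cap C^{2,1}\big(\overline\Omega\times(0,T_m)\big)^2,
$$
and $S,I>0$ for $t>0$. If $\|S\|_\infty+\|I\|_{W^{1,r_0}}$ is bounded on $(0,T_m)$, then $T_m=\infty$. Moreover,
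\begin{equation}\label{mass}
\int_\Omega(S+I)(t)+\mu\int_0^t\!\!\int_\Omega I=N:=\int_\Omega(S_0+I_0).
\end{equation}
\end{lemma}

\begin{proof}
Adding the equations and integrating gives \eqref{mass}. For locally Lipschitz kinetics, the rest is the standard local theory of taxis systems, obtained from the contraction principle and the maximum principle; see \cite[Lemma 3.1]{BBTW} and \cite[Theorem 3.1]{HW}.

If $p<1$ or $q<1$, then \eqref{data} places the data where the kinetics are locally Lipschitz, and we must check that the solution stays there. Suppose that $T_m<\infty$ and that the above norm is bounded. On $[T_m/2,T_m)$, parabolic regularity bounds $\Delta I$, and $I_t\ge d_I\Delta I-(\gamma+\mu)I$ gives $I\ge\delta>0$. Because of the source $\gamma I\ge\gamma\delta$, small positive constants are then subsolutions of the $S$-equation. So $S$ and $I$ stay away from zero and the solution extends beyond $T_m$, a contradiction.
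\end{proof}

\section{A priori estimates and global boundedness}

We begin with the linear estimate.

\begin{lemma}\label{key}
Let $d,A>0$, $n<r<\infty$, and let $\sigma\in[0,1]$ satisfy $n\sigma<2$. Let $u\ge0$ be a classical solution, continuous on $\overline\Omega\times[0,T]$, of
$$
u_t=d\Delta u+\nabla\cdot(uV)+h\ \text{ in }\Omega\times(0,T],\qquad \partial_\nu u=V\cdot\nu=0\ \text{ on }\partial\Omega,
$$
where $h$ is bounded and $V(t)\in C^1(\overline\Omega;\mathbb R^n)$. Suppose that, for $0<t\le T$,
$$
\|u(0)\|_\infty\le A,\qquad \|u(t)\|_1\le A,\qquad \|V(t)\|_r\le B,\qquad \|h^+(t)\|_{1/\sigma}\le H.
$$
Then, with $C$ depending only on $d,A,r,\sigma$ and $\Omega$,
$$
U:=\max_{\overline\Omega\times[0,T]}u\le C\Big(1+B^{\frac{nr}{r-n}}+H^{\frac n{n+2-n\sigma}}\Big).
$$
\end{lemma}

\begin{proof}
Let $\ell\in(0,1]$, $t\in(0,T]$ and $t_0=(t-\ell^2)^+$. Duhamel's formula gives
$$
u(t)\le e^{(t-t_0)d\Delta}u(t_0)+\int_{t_0}^te^{(t-s)d\Delta}\big[\nabla\cdot(uV)+h^+\big](s)\,ds .
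$$
The first term is at most $C\ell^{-n}$, by \eqref{h1} and the $L^1$ bound if $t_0>0$, and by $u(0)\le A$ if $t_0=0$. By \eqref{h4} and \eqref{h1}, the integral is at most
$C\int_0^{\ell^2}\big(s^{-\frac12-\frac n{2r}}BU+s^{-\frac{n\sigma}2}H\big)\,ds$. Hence, with $C_1$ independent of $\ell$,
$$
U\le C_1\big(\ell^{-n}+\ell^{1-\frac nr}BU+\ell^{2-n\sigma}H\big).
$$
Choose
$$
\ell^{-1}=\max\Big\{1,\ (2C_1B)^{\frac r{r-n}},\ H^{\frac1{n+2-n\sigma}}\Big\}.
$$
Then $C_1\ell^{1-\frac nr}B\le\frac12$ and $\ell^{2-n\sigma}H\le\ell^{-n}$, so $U\le4C_1\ell^{-n}$.
\end{proof}

Now let $(S,I)$ be the solution from Lemma \ref{local}. Put $f=\beta S^qI^p$ and, for $0<T<T_m$,
$$
M=1+\sup_{[0,T]}\|S\|_\infty,\qquad L=1+\sup_{[0,T]}\|I\|_\infty,\qquad G_r=\sup_{[0,T]}\|\nabla I\|_r .
$$
By \eqref{mass}, Lemma \ref{key} applies to both components, with $A$ depending only on the data:
$$
u=S,\quad V=\chi\nabla I,\quad h^+\le\gamma I;\qquad\qquad u=I,\quad V=0,\quad h^+\le f.
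$$
To estimate the drift, we apply \eqref{h3} and \eqref{h2} to
\begin{equation}\label{duh}
I(t)=e^{t(d_I\Delta-\gamma-\mu)}I_0+\int_0^te^{(t-s)(d_I\Delta-\gamma-\mu)}f(s)\,ds .
\end{equation}
If $2\le r<\infty$, $I_0\in W^{1,r}(\Omega)$ and $\sigma\in[0,1]$, this gives
\begin{equation}\label{grad}
G_r\le C\Big(1+\sup_{[0,T]}\|f\|_{1/\sigma}\Big)\qquad\text{whenever }\ \sigma-\frac1r<\frac1n,
\end{equation}
since the singularity $s^{-\frac12-\frac n2(\sigma-\frac1r)^+}$ is then integrable. This $C$ does not depend on $\chi$.

\subsection{Boundedness for small $\chi$}

\begin{theorem}\label{thm-small}
Assume \eqref{data} and \eqref{small}. Then there is $\chi_0>0$ such that the solution of \eqref{SIS} is global and bounded whenever $|\chi|<\chi_0$.
\end{theorem}

\begin{proof}
We claim that there is $K>\|\nabla I_0\|_{r_0}$, independent of $\chi$ and $T$, such that
\begin{equation}\label{claim}
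|\chi|G_{r_0}\le1\quad\Longrightarrow\quad M+L+G_{r_0}\le K .
\end{equation}
As $\sigma\uparrow\min\{1,\frac2n\}$, the number $\alpha=\frac{n(1-\sigma)}{n+2-n\sigma}$ tends to $\frac{(n-2)^+}n$. By \eqref{small}, we can therefore fix $0<\sigma<\min\{1,\frac2n\}$ with $n(p+\alpha q)<n+2$.

Suppose that $|\chi|G_{r_0}\le1$. Since $\|I\|_{1/\sigma}\le N^\sigma L^{1-\sigma}$, Lemma \ref{key} for $S$, with $r=r_0$ and $B=1$, gives $M\le CL^\alpha$. Lemma \ref{key} for $I$, with $0$ in place of $\sigma$, then gives
$$
L\le C(M^qL^p)^{\frac n{n+2}}\le CL^{\frac{n(p+\alpha q)}{n+2}} .
$$
The last exponent is less than $1$. So $L\le C$, hence $M\le C$, and $G_{r_0}\le C$ by \eqref{grad} with $\sigma=0$. None of these constants depends on $\chi$, which proves \eqref{claim}.

Let $|\chi|<\chi_0:=1/K$. The quantity $|\chi|G_{r_0}$ is continuous in $T\in[0,T_m)$ and is less than $1$ at $T=0$. By \eqref{claim}, it never equals $1$. Thus the bound in \eqref{claim} holds for all $T<T_m$, and Lemma \ref{local} finishes the proof.
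\end{proof}

\subsection{Boundedness for arbitrary $\chi$}

\begin{theorem}\label{thm-large}
Assume \eqref{data} and \eqref{large}. Then the solution of \eqref{SIS} is global and bounded for every $\chi\in\mathbb R$.
\end{theorem}

\begin{proof}
Restarting at a positive time, we may assume that $I_0\in C^2(\overline\Omega)$. Put $\sigma=\min\{q,1\}$, so that $n\sigma<2$. Fix a finite $r>\max\{2,n\}$ such that
$$
\sigma-\frac1r<\frac1n\qquad\text{and}\qquad \kappa:=(q-\sigma)\frac{nr}{r-n}+\frac{np}{n+2-n\sigma}<1 .
$$
This is possible by \eqref{large}. Indeed, the first inequality holds for $r$ close to $n$ if $n\ge2$, and for every $r$ if $n=1$. If $q\le1$, the second one just says that $n(p+q)<n+2$. If $q>1$, then $n=1$, and $\kappa\to q-1+\frac p2<1$ as $r\to\infty$.

Let $F=1+\sup_{[0,T]}\|f\|_{1/\sigma}$. By \eqref{grad}, $G_r\le CF$. We apply Lemma \ref{key} to $I$, and then to $S$ with $0$ in place of $\sigma$:
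$$
L\le CF^{\frac n{n+2-n\sigma}},\qquad M\le C\Big(1+(|\chi|G_r)^{\frac{nr}{r-n}}+L^{\frac n{n+2}}\Big)\le CF^{\frac{nr}{r-n}} .
$$
On the other hand, $\|S^\sigma\|_{1/\sigma}\le N^\sigma$ by \eqref{mass}, so
$$
F\le1+\beta N^\sigma M^{q-\sigma}L^p\le CF^\kappa .
$$
As $\kappa<1$, the numbers $F$, $L$ and $M$ are bounded independently of $T$. So is $G_{r_0}$, by \eqref{grad} with $\sigma=0$, and Lemma \ref{local} finishes the proof.
\end{proof}

Cases (A), (B) and (C) are now proved in full.

\subsection{A supplement: small $\chi$ with $p,q$ unrestricted}

So far, the cancellation of $f$ in the sum of the two equations has entered only through \eqref{mass}. Using it pointwise removes \eqref{small}. The argument is a supremum-norm analogue of the duality method of \cite{HMP,PW}.

\begin{theorem}
Theorem \ref{thm-small} holds for all $p,q>0$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{claim}. Let $|\chi|G_{r_0}\le1$. Lemma \ref{key} with $\sigma=0$ gives $M\le CL^{\frac n{n+2}}$. The sum $w=S+I$ satisfies
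$$
w_t\le d_I\Delta w+g,\qquad g=(d_S-d_I)\Delta S+\chi\nabla\cdot(S\nabla I).
$$
Write $P_s=e^{sd_I\Delta}$. Since $P_s\Delta S=P_{s/2}\nabla\cdot(\nabla P_{s/2}S)$, estimates \eqref{h2} and \eqref{h4} give $\|P_sg\|_\infty\le CM/s$ for $0<s\le1$.

Let $\tau=M^{-q}L^{-p}\le1$, so that $\tau f\le\beta$. For $t\le T$, put $t_1=(t-1)^+$ and $t_2=(t-\tau)^+$. Duhamel's formula, for $I$ on $[t_2,t]$ and then for $w$ on $[t_1,t_2]$, yields
$$
I(t)\le\beta+P_{t-t_2}w(t_2)\le\beta+P_{t-t_1}w(t_1)+\int_{t_1}^{t_2}\frac{CM}{t-s}\,ds\le C+CM\ln\frac1\tau .
$$
Here $P_{t-t_1}w(t_1)$ is bounded by means of \eqref{h1} and \eqref{mass} if $t_1>0$, and by the data if $t_1=0$. Thus $L\le CL^{\frac n{n+2}}(1+\ln L)$. This bounds $L$, and then $M$ and $G_{r_0}$, independently of $\chi$ and $T$.
\end{proof}

\section{Long time behavior in the presence of mortality}

The next result is \cite[Theorem 4.1]{LX}; for $\chi=0$, see also \cite{PW}. The proof below uses only Lemma \ref{heat} and the evolution of the two masses, in place of energy estimates and bounds on higher derivatives.

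\begin{theorem}
Let $\mu>0$, and let $(S,I)$ be a global solution of \eqref{SIS}--\eqref{data} satisfying \eqref{bdd}. Then $(S,I)\to(S_*,0)$ uniformly on $\overline\Omega$ as $t\to\infty$, where
$$
S_*=\frac1{|\Omega|}\Big(N-\mu\int_0^\infty\!\!\int_\Omega I\Big).
$$
One has $S_*=0$ if $p<1$, and $S_*>0$ if $p\ge1$. If $p=1$, then $\beta S_*^q\le\gamma+\mu$. If $p>1$, the convergence is exponential.
\end{theorem}

\begin{proof}
By \eqref{mass}, the function $\int_\Omega I$ is integrable on $(0,\infty)$. Its derivative is bounded, so it tends to $0$. Since $W^{1,r_0}(\Omega)$ embeds compactly in $C(\overline\Omega)$, it follows from \eqref{bdd} that
$$
\eta(t):=\|I(t)\|_\infty+\|I(t)\|_\infty^p\to0 .
$$
All reaction terms are bounded by $C\eta$. Let $k(s)=(1+s^{-\frac12-\frac n{2r_0}})e^{-\lambda s}$, where $\lambda$ corresponds to $d=\min\{d_S,d_I\}$, and let $*$ denote convolution over $(0,t)$. Applying \eqref{h1}--\eqref{h4} to \eqref{duh} and to Duhamel's formula for $S$, and using \eqref{mass}, we get
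\begin{gather*}
\|\nabla I\|_{r_0}\le Ce^{-\lambda t}+Ck*\eta,\qquad
\|S-\overline S\|_\infty\le Ce^{-\lambda t}+Ck*\big(\eta+\|\nabla I\|_{r_0}\big),\\
|\Omega|\big(\overline S(t)-S_*\big)=\mu\int_t^\infty\!\!\int_\Omega I-\int_\Omega I(t).
\end{gather*}
The kernel $k$ is integrable and decays exponentially. Hence $\|S-S_*\|_\infty\to0$, and the rate is exponential if $\eta$ decays exponentially.

Next, with $R=\beta S^qI^{p-1}$,
$$
\frac d{dt}\int_\Omega I=\int_\Omega(R-\gamma-\mu)I,\qquad \frac d{dt}\int_\Omega S=\int_\Omega(\gamma-R)I .
$$
Suppose that $p<1$ and $S_*>0$, or that $p=1$ and $\beta S_*^q>\gamma+\mu$. Then $R>\gamma+\mu$ for large $t$, so $\int_\Omega I$ is positive and eventually increasing, although it tends to $0$. This is impossible. Similarly, if $p\ge1$ and $S_*=0$, then $R\to0$ uniformly, and $\int_\Omega S$ gives the same contradiction.

Finally, if $p>1$, then $R\le\gamma$ for large $t$, and so $I_t\le d_I\Delta I-\mu I$. By comparison, $\eta$ decays exponentially.
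\end{proof}

\end{document}
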